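# Lattice Surgery at the Distillation Bound with Logarithmically Many Spare Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early fault-tolerant quantum computers will have few logical qubits and few magic state factories. The factories set a lower bound on execution time, and we ask how much routing space is needed to reach it. Sharma and Murali compile 100-qubit lattice models onto 144 surface code tiles at 1.2–1.4× this bound. With the same instruction set and one factory, we give explicit schedules on 109 tiles (Ising) and 107 tiles (Heisenberg) that finish within 0.21% of the bound. We then determine the scaling. With any fixed number of factories, every depth-$D$ nearest-neighbour circuit on a square lattice of $n$ qubits, with a constant density of T gates, runs within an additive constant of the bound using $O(\log n+\sqrt n/D)$ spare tiles. For Ising circuits we prove a matching lower bound for compilers that implement each T gate with its own magic state. All results are analytical.

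## I. Introduction

A surface code processor spends tiles on storing data, distilling magic states and routing. When there are few factories, their output rate limits the computation, and routing space is useful only until that rate is reached.

Sharma and Murali [1] exploit this by moving data through layouts with few routing paths. Their greedy compiler uses 53% fewer qubits than their nearest-neighbour versions of Litinski's blocks [2], at about 1.2× the distillation bound. Every one of their layouts has more than $2\sqrt n$ routing tiles, and the execution time has no guarantee.

We remove the time overhead and, for deep circuits, reduce the routing space exponentially. Our contributions are as follows.

- A **conveyor** layout runs a Trotter step of the 10×10 Ising or Heisenberg model with 9 or 7 spare tiles instead of 44. It finishes 4.5 or 12 steps after the distillation bound (Theorem 1).
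- A **ladder** layout runs every dense lattice circuit within $O(1)$ steps of the bound, with $O(\log n+\sqrt n/D)$ spare tiles (Theorem 2).
- This number of spare tiles is **necessary** for Ising circuits, even if we accept a constant-factor slowdown and allow long-range lattice surgery (Theorem 3).

## II. Background

### A. Surface Codes and Lattice Surgery

A layout is a set of tiles in the square grid. Each tile is empty or holds one patch, which encodes one logical qubit. A *step* is $d$ code cycles, where $d$ is the code distance. Our constructions use only the instructions of [1]:

| Instruction | Steps | Placement |
|---|---|---|
| Move | 1 | the destination is adjacent and empty |
| CNOT | 2 | the patches are diagonal, and the tile in the control's column and target's row is empty |
| H | 3 | one adjacent tile is empty |
| S, S† | 1.5 | one vertically adjacent tile is empty |
| T, T† | 2.5 | a magic state is vertically adjacent (the time includes the S correction) |

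Pauli gates are tracked in software. Simultaneous instructions use disjoint tiles, so a patch cannot enter a tile while another leaves it. The compiler chooses the initial placement, and qubits may finish in any known positions.

### B. Magic State Distillation

There are $f$ factories. Each takes 11 steps to produce a magic state and delivers it to a fixed *port* tile, which must be empty during the step before delivery. A factory may pause. A circuit with $n_T$ gates T or T† therefore needs at least

$$l=11\,n_T/f$$

steps. This is the distillation bound of [1]. A layout for $n$ qubits has $a$ *spare tiles* if it has $n+a$ tiles, counting the ports but not the factories.

## III. Related Work

Litinski's compact block [2] keeps pace with one factory on $1.5n+3$ tiles, using many-qubit measurements. LSQCA [3] separates a dense memory from a small register and hides memory latency behind distillation. It reports densities of 87% and 92% at time overheads of 6% and 7% for multiplier and SELECT circuits. More recent systems search for layouts automatically [4], move routing lanes on demand [5], or prefetch through three levels of yoked memory [6]. These are evaluated numerically. Other work changes the tiles [7] or replaces factories by cultivation inside the array [8]. We know of no earlier tight bound on the spare tiles needed to reach $l$.

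Several ideas below come from elsewhere. Laying a lattice along a delay line appears in [10], [11]. The gate order in Lemma 4 adapts the trapezoidal decomposition of Frigo and Strumpen [14]. Concurrent transfers between memory levels are used in [15], [16]. Our lower bound cuts time into windows as Hong and Kung do [12], but replaces pebbling by tensor rank, which permits teleportation and Clifford rewriting. The closest classical analogue of our $\log n$ term is the logarithmic locality slowdown that Bilardi and Preparata found for simulating meshes [13].

## IV. Problem Statement

Let $n=L^2$. A *lattice circuit* of depth $D$ consists of $D$ layers of disjoint Clifford+T gates on the sites and edges of an $L\times L$ lattice. A gate in layer $z$ has *position* $(x,y,z)$, where $(x,y)$ is its site, or the smaller endpoint of its edge.

The circuit is *$\kappa$-dense* if $D\ge\kappa$ and every $\kappa\times\kappa\times\kappa$ box of positions contains a T or T†. Nearest-neighbour Trotter circuits are dense for a constant $\kappa$ when the bonds are applied in four parallel groups and the non-Clifford rotations are synthesised to a fixed precision. We ask two questions.

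- At about 100 qubits, can a layout smaller than those of [1] reach $l$?
- As $n$ and $D$ grow, how many spare tiles are necessary and sufficient to reach $l$?

## V. Methods

Both layouts bring the data to the ports. Sections A and B build the conveyor, and Sections C to E build the ladder.

### A. Queues

**Lemma 1.** Let a path of $M=P+k$ tiles hold $P\ge1$ patches and $k\ge1$ vacancies. Suppose that for all $q$ the times $s_q$ satisfy

$$s_{q+1}-s_q\ge2,\qquad s_{q+\min(k,P)}-s_q\ge M .$$

Then at each time $s_q$ a new patch can start to enter tile 1 while the oldest starts to leave tile $M$.

*Proof.* Let patch $q$ start its move into tile $j$ at time

$$\mu(q,j)=\max\{\,s_q+j-1,\;\; s_{q-k+j-1}+M+1-j\,\},$$

where $j=M+1$ means leaving. The second hypothesis gives $\mu(q,1)=s_q$ and $\mu(q,M+1)=s_{q+P}$. Comparing term by term, the first hypothesis gives

$$\mu(q,j+1)\ge\mu(q,j)+1,\qquad \mu(q,j)\ge\mu(q-1,j+1)+1 .$$

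So each patch finishes one move before starting the next, and enters a tile only after its predecessor has left. ∎

A finite sequence of times is extended by widely spaced fictitious times, so that the queue starts at rest.

### B. The Conveyor Layout

Let $L$ be even and $k$ odd. The *belt* is a comb-shaped cycle of $n+k+3$ tiles. It runs left along row 0, down column 0 and up column 1 to row 1. It then runs down column 2, up column 3, and so on, returning to row 0 in the last column.

```
       port
    u ← t ← u'← · ← … ← ·
    ↓                   ↑
    c   v → c'  · → …   ·
    ↓   ↑   ↓   ↑       ↑
    ⋮   ⋮   ⋮   ⋮       ⋮
    · → ·   · → ·   … → ·
```

The first tooth extends to row $L/2$. The other teeth have any positive depths that give the right total. For $L=10$ and $k=5$, the belt can be a 6×18 rectangle.

The $L-1$ belt tiles strictly between $c$ and $c'$ form the *short queue*, whose head is $v$. The $n-L-1+k$ tiles strictly between $c'$ and $u'$ form the *long queue*.

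Number the lattice sites row by row, modulo $n$. In *round $i$*, tile $t$ holds site $i$, tile $c$ holds $i-1$, and tile $c'$ holds $i-L$. The other sites lie in order along the belt, with one vacancy in the short queue and $k$ in the long queue. Tiles $u$ and $u'$ are empty. The available gates are therefore:

- CNOT from $c$ or $c'$ to $t$;
- H on $t$ and on either control, simultaneously if required;
- T or T† on $t$, directly from the port.

A *shift* advances to round $i+1$ in two steps.

1. Move $t\to u$. Move the patches on $c$ and $c'$ into the tails of the short and long queues. Move the head of the long queue to $u'$.
2. Move $u'\to t$, $u\to c$ and $v\to c'$.

**Lemma 2.** Let $g\ge L$, and let $k$ be the least odd integer with $(g-1)k\ge n-L-1$. Then shifts can start at any times that are at least $g$ apart.

*Proof.* After a shift, the vacancy of the short queue returns to its tail in $L-2$ moves. This queue is thus ready $L$ steps after the shift starts. The long queue holds $P=n-L-1$ patches. Since $P$ is odd, $k\le P$. Also $kg\ge P+k$, so Lemma 1 applies. Moves inside the queues do not touch the tiles used by gates. ∎

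### C. Permute a Dense Rectangle

**Lemma 3.** Let $b\ge3$, and take a rectangle with sides between $2b$ and $\sigma$. Suppose that a set of empty *reserved* tiles meets every $b\times b$ square in it. Then the contents of the unreserved tiles can be permuted arbitrarily in $O(\sigma b^2)$ steps, leaving the reserved tiles empty.

*Proof.* Cut the rectangle into a grid of cells with sides in $[b,2b)$. Call one reserved tile in each cell its *hole*. Regard every other tile as carrying a token, where moving a token that has no patch just means waiting. With $q=b^2-1$, each cell has between $q$ and $4q$ tokens.

Two adjacent cells contain two holes. Any two of their tokens can be exchanged in $O(b)$ moves. First steer both tokens, and then both holes, into a corner 2×2 square. As in the 15-puzzle, a token advances one tile in $O(1)$ moves while a hole walks around it. Exchange the tokens in the corner, then reverse the steering moves. It follows that any permutation within two adjacent cells takes $O(b^3)$ steps.

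Every permutation is a product of two involutions, so consider an involution. Pairs inside a cell are handled as above. The other pairs form a multigraph on the cells with degree at most $4q$. Greedy edge colouring splits it into at most $8q$ matchings.

Treat $q$ matchings at a time. In each cell, label $q$ distinct tokens by $1,\dots,q$, so that matching $i$ uses token $i$ if it meets that cell. Each matching is then a permutation of one token per cell.

Any permutation of a grid factors into permutations within rows, within columns, and within rows again [17]. Odd–even transposition sorting performs these in $O(\sigma/b)$ rounds. The pairs of cells compared in each round do not depend on the permutation, so the $q$ permutations run together. Each round takes $O(b^3)$ steps. ∎

### D. Reorder the Gates

**Lemma 4.** Take a $\kappa$-dense lattice circuit with $L\ge4\kappa$. There are a valid order of its gates and a number $\eta\ge\min(D,\lfloor L/4\rfloor)$ with the following properties. Any consecutive stretch containing at most $m\ge1$ gates T or T† touches

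$$O(m^{2/3}+m/\eta)$$

qubits. If $m\le\lfloor L/4\rfloor^3$, the stretch also meets only $O(m^{1/3})$ layers. The constants depend only on $\kappa$.

*Proof.* If two gates share a qubit, their $x$ coordinates differ by at most 1, as do their $y$ coordinates. Hence $z$, $x+z$ and $y+z$ never decrease along a dependency. We may cut on any of these quantities and execute the lower part first.

A *piece* of height $h$ consists of the positions in $h$ consecutive layers with $x\in I(z)$ and $y\in I'(z)$. The intervals $I(z)$ and $I'(z)$ must have lengths in $[2h,6h]$, and each endpoint is either fixed or decreases by one per layer.

A region that meets these conditions except for the upper bound $6h$ can be cut into pieces. Indeed, if some $|I(z)|$ exceeds $6h$, then all exceed $5h$. Cut on $x+z$, at distance $3h$ from the left end in the first layer. The left part has lengths in $(2h,3h]$ and the right part has lengths above $2h$. Repeat, and do the same for $y$.

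Divide the layers evenly into $\lceil D/\lfloor L/2\rfloor\rceil$ slabs, with heights $\eta$ or $\eta+1$. Either there is one slab and $\eta=D$, or $\eta\ge\lfloor L/4\rfloor$. Each slab has height at most $L/2$, so it can be cut into pieces. Halve each piece in time and cut the halves into pieces again. Generation $i$ has heights $\lfloor\eta/2^i\rfloor$ or one more. Stop at the last generation with $\lfloor\eta/2^i\rfloor\ge\kappa$, and order each final piece by layers. Every piece of every generation is then consecutive in the order.

A piece of height $h$ touches at most $(7h)^2$ qubits. It contains $\lfloor h/\kappa\rfloor^3\ge(h/2\kappa)^3$ disjoint boxes of side $\kappa$, and so at least that many gates T or T†. A stretch therefore meets $O(1+m/h^3)$ pieces of that generation and touches $O(h^2+m/h)$ qubits. Choosing $h=\Theta(\min(m^{1/3},\eta))$ proves the first claim.

If $m^{1/3}\le\eta$, the stretch meets $O(1)$ pieces of height $O(m^{1/3})$. If $\eta<m^{1/3}\le\lfloor L/4\rfloor$, there is one slab and $D<m^{1/3}$. This proves the second claim. ∎

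### E. The Ladder Layout

Fix $\kappa$ and $f$. Choose, in this order, a large constant $C$, a small constant $\varepsilon$, and a large constant $w$ divisible by $f$. Let $L$ be large compared with these.

Cut the order of Lemma 4 into *batches* $0,1,\dots$, each using $w$ magic states (the last may use fewer). Distilling one batch takes $\tau=11w/f$ steps. Put

$$\tau_j=2^j\tau,\qquad m_j=2^{j+1}w,\qquad \sigma_j=\Big\lceil C\big(\sqrt w+m_j^{1/3}+\sqrt{m_j/\eta}\,\big)\Big\rceil .$$

Then $\sigma_j\le\sigma_{j+1}\le2\sigma_j$. For large $C$ we have $w\le\sigma_0^2/100$, and any $2^{j+1}$ consecutive batches touch at most $\sigma_j^2/100$ qubits.

**Banks.** Place an empty $\sigma_0\times\sigma_0$ *core* $K$ and rectangular *banks* $B_0,\dots,B_J$ side by side on a common baseline. Bank $B_j$ has height $\sigma_j$. Reserve those of its tiles whose local coordinates, counted from 1, are both multiples of $b_j$. Here $b_0=3$, which is also used in the core, and

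$$b_j=\big\lfloor\min\big(\sigma_j/8,\ \varepsilon\sqrt{\tau_j/\sigma_j}\,\big)\big\rfloor\qquad(j\ge1).$$

Since $\sigma_j=O(\sqrt{m_j})$, this expression is at least 3 for every $j\ge0$ once $w$ is large.

Start with square banks, taking $J$ maximal so that they have at most $n$ unreserved tiles in total. The shortfall is below $4\sigma_J^2$. Append columns to $B_J$, then to $B_{J-1}$, and so on, each time as many as keep the total at most $n$. Finally append two more columns to $B_0$. At least two thirds of every column is unreserved. So $B_j$ has width at most $8\sigma_j$, and the banks have between $n$ and $n+2\sigma_0$ unreserved tiles.

**Transfers.** Initially fill $B_0,B_1,\dots$ with the qubits in order of first use. Let $F_{j,e}$ be the set of qubits touched by the batches numbered from $e2^j$ to $(e+2)2^j-1$.

For $j<J$ and $e\ge0$, *transfer* $(j,e)$ runs during

$$\big[(e+\tfrac14)\tau_j,\ (e+\tfrac12)\tau_j\big].$$

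It permutes $B_j\cup B_{j+1}$ so that every member of $F_{j,e}$ found there ends in $B_j$. The interval $[(e+\frac12)\tau,(e+1)\tau]$ is kept for executing batch $e$ inside $K\cup B_0$, after which the data return to $B_0$.

**Lemma 5.** The transfers fit their intervals and never conflict. From the end of transfer $(j,e)$ to the start of transfer $(j,e+1)$, the set $F_{j,e}$ lies in $K\cup B_0\cup\dots\cup B_j$.

*Proof.* A transfer uses Lemma 3 twice. First it permutes $B_{j+1}$, bringing the wanted qubits into the bottom $\sigma_j$ rows. Then it permutes the bottom $\sigma_j$ rows of both banks, using $b=2\max(b_j,b_{j+1})\le\sigma_j/2$. There is room because $|F_{j,e}|\le\sigma_j^2/100$. The time is $O(\sigma_jb^2)=O(\varepsilon^2\tau_j)$ with an absolute constant, which is at most $\tau_j/4$ for small $\varepsilon$.

Level $j$ works in the second quarter of each of its periods. Level $j+1$ works only in second halves of those periods, and the core works only in second halves of level-0 periods. All other pairs use disjoint tiles.

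We prove the last claim by downward induction on $j$. The containment is trivial for $j=J$. For $e=-1$, regard the transfer as ending at time 0, where the initial placement gives the containment.

For $e\ge0$, put $e'=\lfloor(e-1)/2\rfloor$, so that $e\in\{2e'+1,2e'+2\}$. Then $F_{j,e}\subseteq F_{j+1,e'}$, and transfer $(j,e)$ lies between transfers $(j+1,e')$ and $(j+1,e'+1)$. By induction no member of $F_{j,e}$ is beyond $B_{j+1}$ during the transfer. Hence none is beyond $B_j$ after it.

In both cases the containment persists, since only a level-$j$ transfer can carry a qubit from $B_j$ to $B_{j+1}$. ∎

## VI. Evaluation

**Benchmarks.** We use open boundaries and charge one magic state per rotation.

- An *Ising step* applies $e^{-i\pi X/8}$ to every site and then $e^{-i\pi ZZ/8}$ to every bond, so $n_T=3n-2L$.
- A *Heisenberg step* applies $e^{-i\pi(XX+YY+ZZ)/8}$ to every bond, so $n_T=6(n-L)$. We visit the sites row by row, taking the bond to the left and then the bond above.

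For $L=10$ these have 280 and 540 rotations, as in Table I of [1]. That paper does not state its term order. Its Ising circuit has 100 further Hadamards, which we read as preparation of $|+\rangle^{\otimes n}$. This state can be initialised directly.

**Schedules covered by the lower bound.** For the lower bound we enlarge the instruction set. Any single-tile operation is free. A *merge* takes one step and measures a nontrivial Pauli product. It acts either on two adjacent patches, or on patches adjacent to a connected bus of empty tiles. Simultaneous merges use disjoint tiles. At the logical level, every instruction of Section II is composed of these operations. The layout and the port positions are arbitrary.

A schedule is *gate-by-gate* if some sequence of measurement outcomes has the following property. Replace the magic state of each T gate $g$ by an arbitrary vector $\alpha_g|0\rangle+\beta_g|1\rangle$. Then the schedule applies the circuit with $g$ replaced by $\mathrm{diag}(\alpha_g,\beta_g)$, up to fixed invertible maps on the input and output.

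The standard T gadget has this property on the outcomes that need no correction. It is preserved by teleportation, by reordering commuting gates, and by commuting Clifford gates to the end as in [2]. The schedules of [1] and ours are gate-by-gate.

**Lower bound calculation.** Fix such a sequence of outcomes, and treat each empty tile as a qubit in $|0\rangle$. The schedule becomes a tensor network with one wire per tile. Its open legs are the inputs, the outputs, and one leg per T gate, located at the port that delivers its state. Let $t_{\rm ex}$ be the worst-case execution time.

**Lemma 6.** The merges can be represented using at most $3a\,t_{\rm ex}$ *links*, each a binary tensor index joining two adjacent tiles.

*Proof.* A bus of $\beta$ tiles has at most $2\beta+2$ neighbours. So the tiles of a merge have a spanning tree with at most $3\beta+1$ edges, and this also holds for $\beta=0$. The merge applies the projector $\frac12(1\pm Q)\otimes|0\rangle\langle0|^{\otimes\beta}$ for a Pauli product $Q$. This is a sum of two product operators, so one link per tree edge represents it.

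Assign each merge to the unique integer in its time interval (start, end]. Merges assigned to the same integer are disjoint, and their joint projector has rank $2^{\,n+a-\sum(\beta+1)}$. The whole schedule has rank $2^n$, so $\sum(\beta+1)\le a$. Each integer time thus contributes at most $3a$ links. ∎

**Lemma 7.** Take $R$ Ising steps and a set $I$ of T-gate legs. View the circuit tensor as a matrix from $I$ to all the other open legs. If its rank is at most $2^\lambda$ with $\lambda\le n/2$, then $I$ contains at most $\lambda\min(R,6\sqrt\lambda)$ of the $X$ rotations.

*Proof.* Expand in the computational basis, with a bit $s(p,z)$ for site $p$ after Trotter step $z=0,\dots,R$. The leg of a $ZZ$ rotation records $s(p,z)\oplus s(p',z)$. We also have

$$H\,\mathrm{diag}(\alpha,\beta)\,H=\tfrac{\alpha+\beta}2\,\mathbb 1+\tfrac{\alpha-\beta}2\,X .$$

So, after an invertible change of basis, the leg of the $X$ rotation $(p,z)$ records $s(p,z-1)\oplus s(p,z)$. The input and output legs record $s(p,0)$ and $s(p,R)$. An entry of the tensor is nonzero exactly when some $s$ produces it.

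We use two kinds of *loop*, each a set of legs whose values always have even parity.

- A *line* consists of the input, the $R$ rotations about $X$, and the output of one site.
- A *face* consists of the $X$ rotations $(p,z)$ and $(p',z)$ at adjacent sites, and the $ZZ$ rotations on $pp'$ in steps $z-1$ and $z$. For $z=1$, the two input legs replace the missing rotation.

Call a loop *mixed* if it has legs both inside and outside $I$. The parity of its legs in $I$ is then a nonzero linear function of its bits $s$, and equals the parity of its other legs. Given $k$ mixed loops on disjoint sets of bits, these parities take all $2^k$ values. The matrix is block diagonal with $2^k$ nonzero blocks, so $k\le\lambda$.

Let $A_z$ be the set of sites whose $X$ rotation in step $z$ lies in $I$. Lines are disjoint, and every line that meets $I$ is mixed. Hence $|A_z|\le\lambda$, which gives the bound $\lambda R$.

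Classify faces by their direction, the parity of their coordinate in that direction, and the parity of $z$. Faces in one class use disjoint bits, so at most $8\lambda$ faces are mixed. Every lattice edge leaving $A_z$ gives a mixed face. Therefore $\sum_z|\partial A_z|\le8\lambda$, where $\partial$ denotes the edge boundary.

Any set $A$ of at most $n/2$ sites satisfies

$$|\partial A|\ge\min(2\sqrt{|A|},L)\ge\sqrt{2|A|}.$$

To see this, count the rows and columns that meet both $A$ and its complement. If $A$ contains no full row or column, there are at least $2\sqrt{|A|}$. If it contains a full row but no full column, or the reverse, there are at least $L$. If it contains both, at least half the rows and half the columns count. Consequently

$$\sum_z|A_z|\le\sqrt\lambda\sum_z\sqrt{|A_z|}\le\frac{8\lambda^{3/2}}{\sqrt2}\le6\lambda^{3/2}.\qquad∎$$

## VII. Results

### A. Execution Time with Respect to the Distillation Bound

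**Theorem 1.** Let $f=1$ and let $L\le22$ be even. The conveyor executes $R$ Trotter steps on $n+k+4$ tiles, with $k$ and the time as follows.

| Model | $k$ is the least odd integer at least | Execution time |
|---|---|---|
| Ising | $(n-L-1)/21$ | $l+4.5+11(R-1)$ |
| Heisenberg | $(n-L-1)/32$ | $l+12+33(R-1)$ |

*Proof.* First let $R=1$. In round $i$ we apply the $X$ rotation on site $i$ (Ising only), then the bonds $(i-1,i)$ and $(i-L,i)$ where they exist. For the Ising model, each $X$ rotation precedes all bonds at its site, so this is the required circuit.

*Ising.* Each rotation is H, T, H or CNOT, T, CNOT, with the T acting on tile $t$. Start the $q$th T at time $11q$, with its two Clifford gates immediately before and after it. The previous rotation ends by $11(q-1)+5.5=11q-5.5$. This leaves $[11q-5,\,11q-3]$ for a shift when a new round begins.

Every round except round 0 has at least two rotations. Shifts are thus at least 22 steps apart, and Lemma 2 applies with $g=22$. The last CNOT ends at $l+4.5$.

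*Heisenberg.* Bond number $e=0,1,\dots$ uses the following start times, measured from $33e$.

| Time | Instruction | Time | Instruction |
|---|---|---|---|
| 13 | shift, if a round begins | 30 | CNOT |
| 15 | CNOT | 32 | H on both |
| 17 | T on $t$; H on the control | 35 | CNOT |
| 20 | CNOT | 37 | T on $t$ |
| 22 | T† on $t$ | 40 | CNOT |
| 25 | CNOT | 42 | H on both |
| 27 | H on the control | 45 | end |

The Clifford gates multiply to the identity. Pulling $Z_t$ back through the earlier Clifford gates gives $ZZ$ at time 17, $-YY$ at time 22, and $XX$ at time 37. The sequence therefore implements the bond unitary up to a phase.

Magic states arrive at times 11, 22 and 33. The port is cleared at 19.5, 24.5 and 39.5, each more than one step before the next arrival. The next bond begins no earlier than 46. Every round except round 0 has a bond, so Lemma 2 applies with $g=33$. The last bond ends at $l+12$.

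In each later Trotter step, pad round 0 to $g$ steps and pause the factory for the added time. This costs 11 steps for Ising and 33 for Heisenberg. ∎

If a T is replaced by a longer word $T^{\pm1}HT^{\pm1}\cdots HT^{\pm1}$, each extra T adds exactly 11 steps to both $l$ and the timetable. The additive overheads are unchanged.

**Theorem 2.** Fix $\kappa$ and $f$. For all sufficiently large $n$, every $\kappa$-dense lattice circuit of depth $D$ can be executed in $l+O(1)$ steps with $O(\log n+\sqrt n/D)$ spare tiles. The constants depend only on $\kappa$ and $f$.

*Proof.* Use the ladder, and start its clock $\tau$ steps after the factories start. The states for batch $e$ have then been delivered by ladder time $e\tau$.

*Supply.* Join each port to the free left side of the core by two parallel corridors of $w/f$ tiles, used in alternate periods. Continue each corridor as a winding path through $w/f$ unreserved tiles of the core. For large $C$, these $2f$ paths fit in disjoint horizontal bands.

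During a period, each arriving state moves as far along its corridor as it can, stopping outside the core. The corridor is full at time $e\tau+1$. Its states then file into the core, starting one step apart. They are in place by $e\tau+2w/f\le(e+\frac12)\tau$, while the core is idle. No factory ever waits.

*Execution.* By Lemma 5, all qubits of batch $e$ are in $B_0$ at time $(e+\frac12)\tau$. By Lemma 4, the batch meets $O(w^{1/3})$ layers.

For each layer, apply Lemma 3 to $K\cup B_0$ with $b=6$. Give each gate its own unreserved 2×2 square of the core, arranged as its instruction requires, and apply the gates in parallel. There is room because the batch has at most $\sigma_0^2/100$ qubits and at most that many magic states. A final permutation returns the data to $B_0$.

This takes $O(w^{1/3}\sigma_0)=O(w^{5/6})$ steps, with a constant independent of $w$. For large $w$ it is at most $\tau/2$. The total time is therefore at most $(1+\lceil n_T/w\rceil)\tau\le l+2\tau$.

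*Space.* The core, corridors, ports and surplus tiles, together with the reserved tiles of $B_0$, number $O(1)$. For $j\ge1$, bank $B_j$ reserves at most

$$8\sigma_j^2/b_j^2=O(1+\sigma_j^3/\tau_j)=O\big(1+\sqrt{m_j/\eta^3}\,\big)$$

tiles. Since $\sigma_J=O(L)$, we have $J=O(\log n)$ and $\sqrt{m_J/\eta}=O(L)$. Summing over $j$ gives $O(\log n+L/\eta)=O(\log n+\sqrt n/D)$. ∎

### B. Spare Tiles Needed to Keep Pace with Distillation

**Theorem 3.** Let $r_*=\lfloor\sqrt{n/(32f)}\rfloor$. Every gate-by-gate schedule for $R$ Ising steps, with $f$ ports and $a$ spare tiles, satisfies

$$a\,t_{\rm ex}\ \ge\ \frac n{24}\left(r_*+\frac{R\ln(r_*+1)}{24\sqrt f}\right).$$

*Proof.* For $1\le r\le r_*$, let $N_r$ be the set of tiles at Manhattan distance less than $r$ from some port. It has at most $2fr^2$ tiles, and at most $4fr^2$ grid edges leave it. Let $\Phi_r$ be the total number of links that leave $N_r$. A link leaves at most one of these sets, so Lemma 6 gives $\sum_r\Phi_r\le3a\,t_{\rm ex}$.

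Fix $r$ and put $k=8fr^2\le n/4$. List the operations in time order and divide them into windows, closing each window as soon as it contains at least $k$ links leaving $N_r$. There are at most $\Phi_r/k+1$ windows, each with at most $k+4fr^2$ such links.

Consider the part of the network inside $N_r$ during one window. Apart from the legs $I$ of the magic states delivered in that window, its only external indices are these links and at most $2|N_r|$ wire ends. That makes at most $2k$ binary indices. So the matrix of Lemma 7 has rank at most $2^{2k}$, with $2k\le n/2$. The fixed maps on the input and output do not affect this rank.

Each of the $nR$ rotations about $X$ has its state delivered in some window. Lemma 7 gives

$$nR\le\Big(\frac{\Phi_r}k+1\Big)\,2k\,\min\big(R,\ 24r\sqrt f\big).$$

Rearranging and using $k\le n/4$,

$$\Phi_r\ \ge\ \frac n2\max\Big(1,\frac R{24r\sqrt f}\Big)-\frac n4\ \ge\ \frac n8\Big(1+\frac R{24r\sqrt f}\Big).$$

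Sum over $r$, using $\sum_{r\le r_*}1/r\ge\ln(r_*+1)$. ∎

**Corollary.** Fix $f$. Among gate-by-gate schedules for $R$ Ising steps, $\Theta(\log n+\sqrt n/R)$ spare tiles are sufficient for time $l+O(1)$ and necessary for time $O(l)$.

*Proof.* An Ising step takes 15 layers: three for the sites and three for each of four groups of bonds. The circuit is 15-dense, so Theorem 2 applies. Necessity follows from Theorem 3 and $l\le33nR/f$. ∎

The requirement is thus $\Theta(\sqrt n)$ for one Trotter step and falls to $\Theta(\log n)$ once $R\ge\sqrt n/\log n$.

### C. Comparison with Sharma–Murali and Game of Surface Codes

The table evaluates Theorem 1 for one Trotter step. Our tile counts include the port.

| $n$ | Tiles in [1], four routing paths | Compact block [2] | Ising tiles | Ising time / $l$ | Heisenberg tiles | Heisenberg time / $l$ |
|---|---|---|---|---|---|---|
| 16 | 36 | 27 | 21 | 444.5 / 440 | 21 | 804 / 792 |
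| 36 | 64 | 57 | 43 | 1060.5 / 1056 | 41 | 1992 / 1980 |
| 64 | 100 | 99 | 71 | 1940.5 / 1936 | 71 | 3708 / 3696 |
| 100 | 144 | 153 | **109** | 3084.5 / 3080 | **107** | 5952 / 5940 |
| 144 | 196 | 219 | 155 | 4492.5 / 4488 | 153 | 8724 / 8712 |

At $n=100$, reference [1] reports 1.2–1.4 times $l$ on 144 tiles. The conveyor takes $1.0015\,l$ and $1.0020\,l$, which reduces the spacetime volume outside the factory by more than a third. It is also faster than the best-case figures of $1.04\,l$ and $1.17\,l$ quoted in [1] for these two models. It is smaller than every layout considered there, the smallest of which has 121 tiles.

The compact block also keeps pace with one factory. It uses 53 spare tiles and many-qubit measurements, where the conveyor uses 9 or 7 and only nearest-neighbour instructions.

### D. Comparison with LSQCA

LSQCA's Line SAM memory keeps a whole empty row. On the 100-qubit Ising circuit with one factory, [1] finds it marginally slower than their own compiler, so the conveyor is faster than both. For deep dense circuits, the ladder reaches the bound with $\Theta(\log n)$ spare tiles, compared with $\Theta(\sqrt n)$ in such a row.

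The Point SAM memory uses a constant number of spare tiles. Theorem 3 shows that any gate-by-gate design with this footprint is slower than $l$ by a factor $\Omega(\log n+\sqrt n/R)$ on Ising circuits, however it places or prefetches qubits.

## VIII. Conclusion

Dense lattice circuits can run at the distillation bound with $O(\log n+\sqrt n/D)$ spare tiles, and Ising circuits show that this is optimal for gate-by-gate compilation. At 100 qubits, nine spare tiles suffice for the Ising model and seven for the Heisenberg model.

These results have limits. The ladder's constants are large, so the conveyor is the design for early machines, and we do not claim that its tile counts are minimal. Our finite-size comparison rests on published figures and covers one factory and two models. It does not cover the Fermi–Hubbard, GHZ or arithmetic benchmarks of [1]. Theorem 3 does not apply to walking codes that slide many patches at once [9], to magic states made throughout the array [8], or to rewriting that depends on the particular rotation angle.
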